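\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\NG}{\mathbb{NG}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Generic operators on Fra\"{\i}ss\'{e} limits in functional analysis}
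\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gurarij space, the function system of the Poulsen simplex, and their noncommutative analogs each carry an endomorphism whose conjugacy class is a dense $G_\delta$. We characterize it geometrically and determine its restrictions to invariant subspaces. We also prove that the noncommutative Poulsen and Lusky simplices are homogeneous for closed proper faces. Finally, we determine the finitely generated cancellative monoids that have a generic action on the commutative or noncommutative Gurarij space.
\end{abstract}

\maketitle

\section{Introduction}

The Gurarij space $\G$ and the space $A(\PP)$ of continuous affine functions on the Poulsen simplex are the Fra\"{\i}ss\'{e} limits of the finite-dimensional Banach spaces and function systems. Their noncommutative analogs are Oikhberg's operator space $\NG$ \cite{Oik} and the operator system $A(\NP)$ of the noncommutative Poulsen simplex. Lupini developed a common theory of these four objects in \cite{Lup}, and later identified $A(\NP)$ with the Kirchberg--Wassermann operator system \cite{LupKW}. We write $\M$ for any one of the four. Its \emph{morphisms} are the complete contractions, required to be unital for $A(\PP)$ and $A(\NP)$. The monoid $\End(\M)$ and the group $\Aut(\M)$ are Polish for the topology of pointwise convergence.

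Extending a construction of Garbuli\'{n}ska-W\c{e}grzyn and Kubi\'{s} for $\G$ \cite{GK}, it is shown in \cite[Theorems 4.1--4.4]{Lup} that there is $\Omega\in\End(\M)$ such that $\{\Omega\alpha:\alpha\in\Aut(\M)\}$ is a dense $G_\delta$. This operator is universal in the following sense: for every morphism $S$ between separable exact structures there are embeddings $\eta_0,\eta_1$ with $\Omega\eta_0=\eta_1S$. See also \cite{BG,GK2}. These results allow independent changes of coordinates in the domain and the range, so they do not control the powers of $\Omega$ or its invariant subspaces. Rota's theorem on Hilbert space \cite{Rota} uses a single embedding, and the theorem of Eisner and M\'{a}trai \cite{EM} says that the generic Hilbert space contraction is unitarily \emph{conjugate} to the backward shift of infinite multiplicity. Our aim is to obtain results of this strength for $\M$.

We begin with the geometry. A morphism is a \emph{facial quotient} if it is a complete quotient mapping and its kernel is a complete $M$-ideal. It is \emph{nontrivial} if the kernel is nonzero. Closed matrix faces of $\NP$, and closed rectangular matrix faces of the noncommutative Lusky simplex $\mathbb{NL}$ dual to $\NG$, are defined in \cite{Lup} by requiring the restriction map to be a facial quotient. In the commutative cases, nontrivial facial quotients of $\M$ are determined by their range, and isomorphisms between proper faces extend; see \cite{LOS} and \cite[Theorems 1.1, 1.2, 5.1, 5.2]{Lup}. These assertions are missing from the noncommutative statements \cite[Theorems 1.3, 1.4, 5.3, 5.5]{Lup}. We show that they hold there too.

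\begin{theorem}\label{T:faces}
Let $\M$ be $\G$, $A(\PP)$, $\NG$, or $A(\NP)$.
\begin{enumerate}
\item If $P,P':\M\to Y$ are nontrivial facial quotients, then $P=P'\alpha$ for some $\alpha\in\Aut(\M)$.
\item Every matrix affine homeomorphism between closed proper matrix faces of $\NP$ extends to a matrix affine homeomorphism of $\NP$. The same holds for $\mathbb{NL}$, with rectangular faces and maps.
\item Every nonzero complete $M$-ideal of $\NG$ is completely isometric to $\NG$.
\end{enumerate}
\end{theorem}

Let $O$ be $\{0\}$ in the nonunital cases, and the space of scalar multiples of the unit in the unital cases. An endomorphism $S$ is \emph{stable} if $\dist(S^nx,O)\to0$ for every $x$. Our main result is the following.

\begin{theorem}\label{T:operator}
Let $\M$ be $\G$, $A(\PP)$, $\NG$, or $A(\NP)$. There is $\Omega\in\End(\M)$ with the following properties.
\begin{enumerate}
\item The conjugacy class $\{\alpha\Omega\alpha^{-1}:\alpha\in\Aut(\M)\}$ is a dense $G_\delta$ subset of $\End(\M)$.
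\item An endomorphism of $\M$ is conjugate to $\Omega$ if and only if it is a stable nontrivial facial quotient.
\item Let $S$ be an endomorphism of a separable exact structure $X$. There is an embedding $\eta:X\to\M$ with $\Omega\eta=\eta S$ if and only if $S$ is stable.
\end{enumerate}
Stability cannot be dropped. The nontrivial facial quotients $\M\to\M$ form continuum many conjugacy classes, and no endomorphism of a separable structure is universal as in \textup{(3)} for all endomorphisms $S$.
\end{theorem}

Assertion (2) is the analog of the fact that the backward shift of infinite multiplicity is the only stable coisometry of separable Hilbert space with infinite-dimensional kernel. In the nonunital cases, applying (3) to $(x,y)\mapsto(0,Sx)$ recovers the universality with two embeddings. A universal operator alone is easy to obtain: Rota's argument applies to the shift on $c_0(\G)$, and Caradus' criterion gives universality up to similarity on many Banach spaces \cite{Lem}. What (3) adds is that the generic operator is isometrically universal, for the largest class its stability permits. To our knowledge (1) and (2) are new even for $\G$ and $A(\PP)$. For generic contractions on the spaces $\ell^p$, see \cite{GMM}. In the case of the Poulsen simplex the theorem reads as follows.

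\begin{corollary}\label{C:poulsen}
Up to conjugacy, there is a unique affine homeomorphism $\varphi$ of $\PP$ onto a closed proper face of $\PP$ such that $\bigcap_n\varphi^n(\PP)$ is a single point. The generic continuous affine self-map of $\PP$ is conjugate to $\varphi$. A continuous affine self-map $\psi$ of a metrizable compact convex set $K$ is an affine factor of $\varphi$ if and only if $\bigcap_n\psi^n(K)$ is a single point.
\end{corollary}

An endomorphism is an action of the monoid $\N=\{0,1,2,\dots\}$. In contrast with Theorem \ref{T:operator}, Doucha and Malicki proved that no countably infinite group has a generic action on $\G$ \cite[Theorem 3.8]{DM}. We locate the boundary between the two behaviors. For a countable monoid $\Gamma$, let $\Act(\Gamma,\M)\subset\End(\M)^\Gamma$ be the Polish space of monoid homomorphisms $\Gamma\to\End(\M)$. An action is \emph{stable} if, for all $x$ and $\eps>0$, one has $\dist(sx,O)<\eps$ for all but finitely many $s\in\Gamma$. We say that $\Gamma$ has \emph{finite factorization} if $\{(t,s):ts=u\}$ is finite for every $u\in\Gamma$. We call $\Gamma$ \emph{amenable} if its right actions by continuous affine maps on nonempty compact convex sets have fixed points. Commutative monoids and amenable groups have this property.

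\begin{theorem}\label{T:monoid}
Let $\Gamma$ be a finitely generated cancellative monoid. If $\M$ is $A(\PP)$ or $A(\NP)$, assume also that $\Gamma$ is amenable or is a free monoid. The following statements are equivalent:
\begin{enumerate}
\item $\Act(\Gamma,\M)$ has a comeager conjugacy class;
\item $\Gamma$ has finite factorization.
\end{enumerate}
In this case the comeager class is a $G_\delta$, and an action on a separable exact structure embeds equivariantly into the generic action if and only if it is stable.
\end{theorem}

Thus each of the four limits has, for every $d$, a generic $d$-tuple of endomorphisms and a generic commuting $d$-tuple, but it has no generic automorphism. The implication (2)$\Rightarrow$(1) does not use cancellation, and (1)$\Rightarrow$(2) holds for countable monoids that need not be finitely generated. We do not obtain a criterion for noncancellative monoids nor, in the unital cases, for monoids that are neither amenable nor free.

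Section \ref{S:limits} fixes the terminology and lists the results from \cite{Lup} that we use. Theorem \ref{T:faces} is proved in Section \ref{S:faces}, Theorem \ref{T:monoid} in Section \ref{S:actions}, and Theorem \ref{T:operator} in Section \ref{S:operators}. Results of \cite{Lup} are numbered as in the arXiv version.

\section{The four Fra\"{\i}ss\'{e} limits}\label{S:limits}

\subsection{Structures and morphisms}

A \emph{structure} is an object of one of the following categories, which is fixed throughout: real or complex Banach spaces, real function systems, operator spaces, or operator systems. All structures are complete. The second and fourth categories are the \emph{unital cases}. In these, substructures contain the unit and are self-adjoint, and morphisms are the unital complete contractions, equivalently the unital completely positive maps. An \emph{embedding} is a completely isometric morphism. Every morphism is the identity on $O$.

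We write $f^{(n)}$ for the $n$-th amplification of a linear map $f$, and $\|f\|$ for its operator norm. The proofs are written for the noncommutative categories. In the commutative ones, all matrix sizes are to be read as $1$ and the word ``complete'' is to be omitted.

Every Banach space or function system is \emph{exact}. An operator space or system is exact if, for each finite-dimensional subspace $E$ and $\delta>0$, there is an injective complete contraction $u:E\to M_q$, for some $q$, with $\|u^{-1}\|_{cb}\le1+\delta$. A structure is \emph{nuclear} if its identity is a pointwise limit of morphisms that factor through finite $\infty$-sums of matrix algebras. Both classes are closed under finite $\infty$-sums and under closures of directed unions.

A \emph{$\delta$-embedding} is an injective linear map $f$ with $\|f\|_{cb},\|f^{-1}\|_{cb}\le1+\delta$. In the unital cases we also require that $f$ be self-adjoint and that $\|f(1)-1\|\le\delta$. Let $X_0$ be a dense subspace of $X$, unital and self-adjoint in the unital cases. By perturbing a basis one sees that, for every $\delta>0$, an embedding of a finite-dimensional structure into $X$ is within $\delta$ of a $\delta$-embedding into $X_0$.

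\subsection{Homogeneity}

The following is contained in \cite[Proposition 2.12, Theorems 3.3, 7.1, 7.2, and Sections 6 and 8]{Lup}.

\begin{fact}\label{F:limit}
The structure $\M$ is separable and nuclear. Let $E$ be a finite-dimensional exact structure and $\eps>0$.
\begin{enumerate}
\item Every separable exact structure $X$ admits an embedding $j:X\to\M$. If $X$ is nuclear, one can choose $j$ together with a morphism $r:\M\to X$ such that $rj=\id_X$.
\item If $f,g:E\to\M$ are embeddings, then $\|\alpha f-g\|<\eps$ for some $\alpha\in\Aut(\M)$.
\item There is $\delta>0$ such that every $\delta$-embedding $E\to\M$ is within $\eps$ of an embedding.
\item Up to isomorphism, $\M$ is the only separable exact structure $X$ with the following \emph{extension property}: if $F_0\subset F$ are finite-dimensional and exact, then every embedding $F_0\to X$ is a norm limit of restrictions of embeddings $F\to X$.
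\end{enumerate}
\end{fact}

For (3), one first perturbs the $\delta$-embedding to a morphism, and then applies stable homogeneity \cite[Proposition 2.12(2)]{Lup}. The perturbation is a rescaling in the nonunital cases. In the unital cases one adds a small rank one map to obtain a unital map, and uses the lemma of Effros and Haagerup \cite{EH}; see \cite[Lemma 8.4 and \S6.3]{Lup}.

By (3) and (4), \emph{the inductive limit of a sequence of copies of $\M$, with embeddings as connective maps, is isomorphic to $\M$}. We also record the usual back-and-forth argument; compare \cite{KS}.

\begin{lemma}\label{L:bf}
Let $\mathcal E,\mathcal E'$ be directed families of finite-dimensional substructures of $\M$, each with dense union. Let $\mathcal F$ be a family of isomorphisms from members of $\mathcal E$ onto members of $\mathcal E'$. Suppose that, whenever $f\in\mathcal F$ has domain $E\subset F\in\mathcal E$ and $\eps>0$, there is $g\in\mathcal F$ with domain $F$ and $\|g|_E-f\|<\eps$. Suppose the same for $\mathcal F^{-1}$ and $\mathcal E'$. Then for every $f\in\mathcal F$, with domain $E$, and every $\eps>0$, there is $\alpha\in\Aut(\M)$ with $\|\alpha|_E-f\|<\eps$. Moreover, $\alpha$ is the pointwise limit of a sequence in $\mathcal F$ whose domains increase and have dense union.
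\end{lemma}

\begin{proof}
Starting from $f_0=f$, choose alternately $g_n\in\mathcal F^{-1}$ with domain $E_n'\supset f_n(E_n)$ and $f_{n+1}\in\mathcal F$ with domain $E_{n+1}\supset g_n(E'_n)$. Require $g_nf_n$ and $f_{n+1}g_n$ to be within $2^{-n-2}\eps$ of the inclusion maps, and both sequences of domains to increase and have dense union. Then $\|f_{n+1}|_{E_n}-f_n\|<2^{-n-1}\eps$, and similarly for $(g_n)$. The two limits are mutually inverse embeddings.
\end{proof}

\section{Facial quotients}\label{S:faces}

\subsection{Ideals are essential}

A closed subspace $J$ of $X$ is a \emph{complete $M$-ideal} if there is a projection $z$ of $X^{**}$ onto $J^{\perp\perp}$ such that $x\mapsto(zx,x-zx)$ is a complete isometry into $X^{**}\oplus_\infty X^{**}$. Equivalently, $M_n(J)$ is an $M$-ideal of $M_n(X)$ for every $n$ \cite[Proposition 4.4]{ER}. The map $z^{(n)}$ is the adjoint of an $L$-projection, so an extreme point $\omega$ of the unit ball of $M_n(X)^*$ either vanishes on $M_n(J)$ or satisfies $\omega=\omega\circ z^{(n)}$ \cite[\S I.1]{HWW}.

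\begin{lemma}\label{L:essential}
If $J$ is a nonzero complete $M$-ideal of $\M$, then $z|_\M$ is a complete isometry.
\end{lemma}

\begin{proof}
Fix $x\in M_n(\M)$ of norm $1$, $\eps>0$, and a nonzero $y_0\in J$. Put $y=1_n\otimes y_0\in M_n(J)$. There are a morphism $\phi:\M\to M_m$ and unit vectors $\xi,\zeta$ such that $|\langle\phi^{(n)}(x)\xi,\zeta\rangle|>1-\eps$. After perturbing $\zeta$, we can assume that $\langle\xi,\zeta\rangle\ne0$. Let $\lambda$ be a scalar-valued morphism with $\lambda(y_0)\ne0$. Replacing $\phi$ by $(1-t)\phi+t\lambda(\cdot)1$ for a suitable small $t>0$, we can also assume that $\langle\phi^{(n)}(y)\xi,\zeta\rangle\neq0$.

Let $E\subset\M$ be a finite-dimensional substructure containing $y_0$ and the entries of $x$. Let $F=E\oplus_\infty M_m$, and let $\iota:E\to F$ be the embedding $a\mapsto(a,\phi(a))$. Define $\omega_0\in M_n(F)^*$ by $\omega_0(a,b)=\langle b\xi,\zeta\rangle$, and let $v=\langle\cdot,\xi\rangle\zeta\in M_{nm}$. Then $\omega_0$ is the only functional of norm at most $1$ with value $1$ at $(0,v)$. Indeed, such a functional vanishes on the first summand. On the second it is given by a matrix of trace norm at most $1$, which is determined by the equality case of the Cauchy--Schwarz inequality.

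By the extension property there is an embedding $g:F\to\M$ with
\[
\|(g\iota)^{(n)}(x)-x\|<\eps,\qquad\|(g\iota)^{(n)}(y)-y\|<|\omega_0(\iota^{(n)}(y))|.
\]
The functionals in the unit ball of $M_n(\M)^*$ with value $1$ at $g^{(n)}(0,v)$ form a nonempty w*-closed face. This face contains an extreme point $\omega$ of the ball, and necessarily $\omega\circ g^{(n)}=\omega_0$. Hence $\omega(y)\neq0$ and $|\omega(x)|>1-2\eps$. The first relation forces $\omega=\omega\circ z^{(n)}$, and the second then gives $\|z^{(n)}(x)\|>1-2\eps$.
\end{proof}

\subsection{Lifting embeddings}

The next proof follows the pattern of the lifting theorems for $M$-ideals \cite{CE,ER}. Lemma \ref{L:essential} makes the lifting completely isometric. We use two standard results. First, $\M$ is \emph{locally reflexive}: if $F$ is finite-dimensional, every complete contraction $F\to\M^{**}$ is a point-w* limit of complete contractions $F\to\M$. This holds for all Banach spaces and for all nuclear operator spaces \cite{EOR}. Second, $\|w\|_{cb}=\|w^{(q)}\|$ for every linear map $w$ into $M_q$ (Smith's lemma \cite[Proposition 8.11]{Pau}).

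\begin{proposition}\label{P:lift}
Let $P:\M\to Y$ be a nontrivial facial quotient, and let $E\subset F$ be finite-dimensional exact structures. For every embedding $h:F\to\M$, morphism $s:F\to Y$, and $\eps>0$, there is an embedding $g:F\to\M$ such that
\[
Pg=s\qquad\text{and}\qquad\|(g-h)|_E\|<\|(Ph-s)|_E\|+\eps .
\]
\end{proposition}

\begin{proof}
Put $c=\|(Ph-s)|_E\|$. We first prove an approximate version:
\begin{equation}\label{E:approx}
\text{for every $\eta>0$ there is an embedding $g$ with $\|Pg-s\|<\eta$ and $\|(g-h)|_E\|<c+\eta$.}
\end{equation}
Let $z$ be the projection associated with $\ker P$. The map $P^{**}$ restricts to a complete isometry from $\ker z$ onto $Y^{**}$. Let $Q$ be the inverse of this restriction, so that $QP^{**}=\id-z$. Define
\[
g_0=zh+Qs:F\to\M^{**}.
\]
This is a complete contraction, and it is a complete isometry by Lemma \ref{L:essential}. It is unital in the unital cases. Furthermore $P^{**}g_0=s$ and $g_0-h=Q(s-Ph)$, whence $\|(g_0-h)|_E\|=c$.

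Fix $\delta\in(0,1/8)$. In the noncommutative cases, choose an injective complete contraction $u:F\to M_q$ with $\|u^{-1}\|_{cb}\le1+\delta$. Let $A$ be a finite $\delta$-dense subset of the unit sphere of $M_q(F)$. For $a\in A$ choose $\omega_a$ in the unit ball of $M_q(\M)^*$ with $\operatorname{Re}\omega_a(g_0^{(q)}(a))>1-\delta$. Let $K$ be the convex set of complete contractions $g:F\to\M$, self-adjoint in the case of operator systems, such that $\operatorname{Re}\omega_a(g^{(q)}(a))>1-\delta$ for all $a\in A$. By local reflexivity, followed by symmetrization for operator systems, $g_0$ lies in the point-w* closure of $K$. If $g\in K$, then $\|g^{(q)}(a)\|\ge(1-2\delta)\|a\|$ for all $a\in M_q(F)$. Smith's lemma, applied to $ug^{-1}$, gives
\[
\|g^{-1}\|_{cb}\le(1+\delta)/(1-2\delta)\le1+4\delta .
\]

Let $B$ be a finite $\delta$-dense subset of the unit ball of $E$. Consider the convex set of tuples
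\[
\big(Pg-s,\ g(1)-1,\ ((g-h)(b)-w_b)_{b\in B}\big),\qquad g\in K,\quad w_b\in\M,\quad\|w_b\|\le c,
\]
where the second entry is omitted in the nonunital cases. By Goldstine's theorem, $0$ is in its weak closure, and hence in its norm closure. We obtain a $4\delta$-embedding $g$ with $\|Pg-s\|<\delta$ and $\|(g-h)|_E\|<c+3\delta$. For small $\delta$, Fact \ref{F:limit}(3) yields \eqref{E:approx}.

Now let $\eta_n=2^{-n-2}\eps$, and let $g_1$ be given by \eqref{E:approx} with $\eta=\eta_1$. Applying \eqref{E:approx} repeatedly with $E=F$ and $h=g_n$, we get embeddings with $\|Pg_{n+1}-s\|<\eta_{n+1}$ and $\|g_{n+1}-g_n\|<\eta_n+\eta_{n+1}$. Their limit is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:faces}]
(1) Let $\mathcal F$ consist of the isomorphisms $f$ between finite-dimensional substructures of $\M$ such that $P'f=P$ on the domain of $f$. It contains $\id_O$. Suppose that $f\in\mathcal F$ has domain $E\subset F$. Choose an embedding $h:F\to\M$ with $\|h|_E-f\|<\eps$. Then $\|(P'h-P)|_E\|<\eps$, so Proposition \ref{P:lift} gives $g\in\mathcal F$ with domain $F$ and $\|g|_E-f\|<3\eps$. The situation is symmetric in $P$ and $P'$, and Lemma \ref{L:bf} provides $\alpha$.

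(2) Let $\varphi:\boldsymbol F_0\to\boldsymbol F_1$ be the given homeomorphism, $\varphi^*$ the induced isomorphism of the spaces of affine functions, and $P_0,P_1$ the restriction maps. By (1) there is $\alpha\in\Aut(\M)$ with $\varphi^*P_1=P_0\alpha$. The dual map of $\alpha$ extends $\varphi$.

(3) Let $J$ be the ideal. Proposition \ref{P:lift}, applied to $\NG\to\NG/J$ with $s=0$, shows that $J$ inherits the extension property from $\NG$. Now use Fact \ref{F:limit}(4).
\end{proof}

For separable nuclear $Y$, the generic morphism $\M\to Y$ of \cite[Sections 5 and 8]{Lup} is a nontrivial facial quotient. Hence its dense $G_\delta$ orbit consists of \emph{all} nontrivial facial quotients onto $Y$.

\begin{remark}
The commutative proofs of Theorem \ref{T:faces}(1) rest on the density of the extreme points. Density of the matrix extreme points is a much weaker property. Let $A$ be the CAR algebra and $\phi:A\to M_n$ a matrix state. On $M_{2^k}\subset A$ we have $\phi(x)=w^*(x\otimes1)w$ for an isometry $w$ into $\mathbb C^{2^k}\otimes\mathbb C^{2^l}$, for some $l$. Write $A=M_{2^{k+l}}\otimes A'$, and let $\omega$ be a pure state of $A'$. Then $w^*(\id\otimes\omega)(\cdot)w$ agrees with $\phi$ on $M_{2^k}$. It is a compression of an irreducible representation, so it is pure \cite[Corollary 1.4.3]{Arv}, and hence matrix extreme \cite{Far}. Thus the nuclear operator system $A$ has dense matrix extreme points. It is not isomorphic to $A(\NP)$, because $M$-ideals of C*-algebras are ideals \cite[\S V.4]{HWW} and $A$ is simple. So this density does not characterize $\NP$ among metrizable noncommutative Choquet simplices, a point left open in the introduction of \cite{BLLM}.
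\end{remark}

\section{Generic actions}\label{S:actions}

\subsection{Actions of monoids}

Let $\Gamma$ be a countable monoid with identity $e$. A \emph{$\Gamma$-structure} is a structure with an action of $\Gamma$ by morphisms. For a linear map $f$ between $\Gamma$-structures we put
\[
\Delta(f)=\sup_{s\in\Gamma}\|sf-fs\| .
\]
The monoid acts on $\ell^\infty(\Gamma,\M)$ by $(sv)(t)=v(ts)$. We identify $O$ with a space of constant functions, and set $V_0=O+c_0(\Gamma,\M)$. This is a separable nuclear structure. It is invariant whenever all the maps $t\mapsto ts$ are finite-to-one, which is the case if $\Gamma$ is cancellative or has finite factorization.

If $X$ is a $\Gamma$-structure and $j:X\to\M$ is an embedding, then
\[
\widehat\jmath:X\to\ell^\infty(\Gamma,\M),\qquad\widehat\jmath(x)(t)=j(tx),
\]
is an equivariant embedding. This is Rota's construction \cite{Rota}. Suppose in addition that $r:\M\to X$ is a morphism with $rj=\id_X$. Define $\kappa:\M\to\ell^\infty(\Gamma,\M)$ by
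\begin{equation}\label{E:kappa}
\kappa(m)(e)=m,\qquad\kappa(m)(t)=j(t\,r(m))\quad\text{for }t\ne e .
\end{equation}
Then $\kappa$ is an embedding, $\kappa j=\widehat\jmath$, and $\kappa(m)-\widehat\jmath(r(m))$ is supported on $\{e\}$.

\begin{lemma}\label{L:transfer}
Let $\rho,\pi\in\Act(\Gamma,\M)$, let $\Sigma\subset\Gamma$ be finite, and let $\eta>0$. Let $\theta:\M\to\M$ be an embedding with $\|\pi_\sigma\theta-\theta\rho_\sigma\|\le\eta$ for $\sigma\in\Sigma$. For every finite-dimensional substructure $E$ there is $\alpha\in\Aut(\M)$ such that $\|(\alpha-\theta)|_E\|<\eta$ and $\|(\alpha^{-1}\pi_\sigma\alpha-\rho_\sigma)|_E\|<3\eta$ for $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
By Fact \ref{F:limit}(2), choose $\alpha$ within $\eta$ of $\theta$ on $E+\sum_{\sigma\in\Sigma}\rho_\sigma(E)$. Then $\|(\pi_\sigma\alpha-\alpha\rho_\sigma)|_E\|<3\eta$.
\end{proof}

A morphism $\tau:X\to O$ is \emph{invariant} if $\tau(sx)=\tau(x)$ for all $s$ and $x$. In the nonunital cases the zero map is invariant. In the unital cases an invariant morphism exists whenever $\Gamma$ is amenable.

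\begin{lemma}\label{L:cutoff}
Suppose that the maps $t\mapsto ts$ are finite-to-one, and that $\rho\in\Act(\Gamma,\M)$ has an invariant morphism $\tau:\M\to O$. Let $\Sigma\subset\Gamma$ be finite and $\eta\in(0,1)$. There is a finitely supported $\chi:\Gamma\to[0,1]$, with $\chi(e)=1$ and $\chi\geq1-\eta$ on $\Sigma$, such that
\[
\theta(x)(t)=\chi(t)\rho_t(x)+(1-\chi(t))\tau(x)
\]
defines an embedding $\theta:\M\to V_0$ with $\|\sigma\theta-\theta\rho_\sigma\|\le2\eta$ for $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
The undirected graph on $\Gamma$ with edges $\{t,t\sigma\}$, for $\sigma\in\Sigma$, is locally finite. Let $d$ be its path distance, with values in $[0,\infty]$, and put $\chi(t)=\max\{0,1-\eta d(e,t)\}$. Every coordinate of $\theta$ is a morphism, and the coordinate at $e$ is the identity. Finally,
\[
(\sigma\theta(x)-\theta(\rho_\sigma x))(t)=(\chi(t\sigma)-\chi(t))(\rho_{t\sigma}(x)-\tau(x)).\qedhere
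\]
\end{proof}

\subsection{The generic action: existence and uniqueness}\label{SS:model}

In this subsection and the next, $\Gamma$ has finite factorization and a finite generating set $\Sigma_0$. For a finite set $D\ni e$, put $\partial D=\Sigma_0D\setminus D$. Write $s\notin D$ as a word in $\Sigma_0$, and consider its shortest final segment outside $D$. This shows that
\begin{equation}\label{E:boundary}
\text{every $s\notin D$ is of the form $s'u$ with $u\in\partial D$.}
\end{equation}

A vector $x$ in a $\Gamma$-structure is \emph{nilpotent} if $sx\in O$ for all but finitely many $s$. A \emph{nilpotent structure} is a finite-dimensional exact $\Gamma$-structure all of whose vectors are nilpotent. By finite factorization, the nilpotent vectors of a $\Gamma$-structure form an invariant subspace, and any finitely many of them lie in a finite-dimensional invariant substructure consisting of nilpotent vectors. A $\Gamma$-structure is \emph{locally nilpotent} if its nilpotent vectors are dense. Such a structure is stable.

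Let $V$ be the closure of the space of nilpotent vectors of $\ell^\infty(\Gamma,\M)$. It contains $V_0$. We check that $V$ is separable and nuclear. Every finite subset of $\Gamma$ lies in a finite set $D\ni e$ that contains all the factors of its elements. Then $\Gamma\setminus D$ is a two-sided ideal, and
\[
\{v:sv\in O\text{ for all }s\notin D\}=\ell^\infty(D,\M)\oplus_\infty A_D .
\]
Here $A_D$ is the space of functions $a:\Gamma\setminus D\to O$ with $a(ts)=a(s)$ for all $t\in\Gamma$ and $s\notin D$. It is zero in the nonunital cases. In the unital cases it is a commutative algebra of functions, finite-dimensional by \eqref{E:boundary}. These nuclear structures form a directed family whose union is dense in $V$.

\begin{definition}
A $\Gamma$-structure $X$ has \emph{property} \textup{(E)} if, for every equivariant inclusion $E\subset F$ of nilpotent structures, every embedding $f:E\to X$, and every $\eps>0$, there is an equivariant embedding $g:F\to X$ with
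\[
\|g|_E-f\|<\Delta(f)+\eps .
\]
It has \emph{property} $(\mathrm E_0)$ if this holds for all equivariant $f$.
\end{definition}

\begin{proposition}\label{P:model}
There is a locally nilpotent action $\Omega\in\Act(\Gamma,\M)$ with property \textup{(E)}. Moreover, $(\M,\Omega)$ is the closure of an increasing union of invariant copies of $V$.
\end{proposition}

\begin{proof}
Fix $j:V\to\M$ and $r:\M\to V$ as in Fact \ref{F:limit}(1). Equivariant morphisms preserve nilpotent vectors, so $\widehat\jmath$ maps $V$ into $V$. Let $W$ be the inductive limit of the $\Gamma$-structures $W_k=V$, with all connective maps equal to $\widehat\jmath$. It is locally nilpotent. The embedding $\kappa$ of \eqref{E:kappa} takes values in $V$, and $\widehat\jmath=\kappa j$. Hence the structure $W$ is also an inductive limit of copies of $\M$, and we can identify it with $\M$.

Let $E\subset F$, $f:E\to W$, and $\eta>0$ be given. For any $\delta>0$ there are $k$ and a $\delta$-embedding $f_1:E\to W_k$ with $\|f_1-f\|<\eta$. Note that $\Delta(f_1)\le\Delta(f)+2\eta$. If $\delta$ is small enough, Fact \ref{F:limit}(3) and (4) give an embedding $\psi:F\to\M$ with $\|\psi|_E-jf_1\|<\eta$. We regard the equivariant embedding $g=\widehat\psi:F\to V$ as a map into $W_{k+1}$. For $x$ in the unit ball of $E$, computing in $W_{k+1}$,
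\[
\|g(x)-\widehat\jmath(f_1(x))\|=\sup_t\|\psi(tx)-j(tf_1(x))\|\le\eta+\Delta(f_1).
\]
Thus $\|g|_E-f\|\le\Delta(f)+4\eta$.
\end{proof}

\begin{proposition}\label{P:unique}
Suppose that $\pi,\pi'\in\Act(\Gamma,\M)$ are locally nilpotent and have property $(\mathrm E_0)$. Let $E$ be a nilpotent substructure of $(\M,\pi)$, let $f:E\to(\M,\pi')$ be an equivariant embedding, and let $\eps>0$. There is $\alpha\in\Aut(\M)$ with $\alpha\pi\alpha^{-1}=\pi'$ and $\|\alpha|_E-f\|<\eps$. In particular, taking $E=O$, the two actions are conjugate.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:bf} to the family of equivariant isomorphisms between nilpotent substructures of $(\M,\pi)$ and $(\M,\pi')$. The limit $\alpha$ is equivariant.
\end{proof}

\subsection{Genericity and universality}

Let $\mathcal C\subset\Act(\Gamma,\M)$ be the conjugacy class of the action $\Omega$ from Proposition \ref{P:model}.

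\begin{proposition}\label{P:Gdelta}
The class $\mathcal C$ is a $G_\delta$ subset of $\Act(\Gamma,\M)$.
\end{proposition}

\begin{proof}
A separable metrizable space that is a continuous open image of a Polish space is Polish \cite[Theorem 8.19]{Kec}. So it is enough to show that the map $\alpha\mapsto\alpha\Omega\alpha^{-1}$ from $\Aut(\M)$ onto $\mathcal C$ is open. By equivariance, it is enough to check this at the identity. The sets $U=\{\alpha:\|(\alpha-\id)|_E\|<\eps\}$, where $E$ is a nilpotent substructure of $(\M,\Omega)$, form a neighborhood basis there.

Fix $E$ and $\eps$, and a finite set $D\ni e$ such that $\Omega_s(E)\subset O$ for $s\notin D$. Suppose that $\pi\in\mathcal C$ satisfies $\|(\pi_s-\Omega_s)|_E\|<\eps/3$ for all $s\in D\cup\partial D$. If $s=s'u$ with $u\in\partial D$ and $x\in E$, then $\Omega_u(x)\in O$ is fixed by both actions, so
\[
\pi_s(x)-\Omega_s(x)=\pi_{s'}(\pi_u(x)-\Omega_u(x)).
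\]
By \eqref{E:boundary}, the inclusion of $(E,\Omega)$ into $(\M,\pi)$ has $\Delta\le\eps/3$. By property (E) of $\pi$, it is within $2\eps/3$ of an equivariant embedding. Proposition \ref{P:unique} then gives $\alpha\in U$ with $\alpha\Omega\alpha^{-1}=\pi$.
\end{proof}

\begin{proposition}\label{P:dense}
In the unital cases, assume that $\Gamma$ is amenable or free. Then $\mathcal C$ is dense in $\Act(\Gamma,\M)$. A separable exact $\Gamma$-structure $X$ embeds equivariantly into $(\M,\Omega)$ if and only if it is stable.
\end{proposition}

\begin{proof}
Stability is necessary because $\Omega$ is stable. For the converse, fix an embedding $j:X\to\M$. As $V$ embeds equivariantly into $(\M,\Omega)$, it is enough to show that $\widehat\jmath(X)\subset V$.

Suppose first that the category is nonunital or that $\Gamma$ is amenable. If $\tau:X\to O$ is an invariant morphism, then $\|sx-\tau(x)\|\le2\dist(sx,O)$. Hence $\widehat\jmath(X)\subset V_0\subset V$. Density follows from Lemmas \ref{L:cutoff} and \ref{L:transfer}, on regarding $\theta$ as a map into $V_0\subset(\M,\Omega)$.

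Suppose now that $\Gamma$ is free on $\Sigma_0$. Given $x\in X$ and $\eps>0$, choose $N$ and, for every word $u$ of length $N$, an element $\lambda_u\in O$ with $\|ux-\lambda_u\|<\eps$. Consider the function equal to $j(tx)$ at words $t$ of length less than $N$, and equal to $\lambda_u$ on $\Gamma u$. It is nilpotent and within $\eps$ of $\widehat\jmath(x)$. So $\widehat\jmath(x)\in V$. By Lemma \ref{L:transfer}, every stable action on $\M$ therefore lies in the closure of $\mathcal C$. Finally, given an action $\rho$, take any morphism $\tau:\M\to O$ and let $\sigma\in\Sigma_0$ act by $(1-\eta)\rho_\sigma+\eta\tau$. Each generator then multiplies the distance to $O$ by at most $1-\eta$. These actions are stable, and they converge to $\rho$ as $\eta\to0$.
\end{proof}

\subsection{Monoids with no generic action}

\begin{lemma}\label{L:realize}
Suppose that the maps $t\mapsto ts$ on the countable monoid $\Gamma$ are finite-to-one. Then every separable nuclear $\Gamma$-structure $X$ embeds equivariantly into $(\M,\pi)$ for some action $\pi$.
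\end{lemma}

\begin{proof}
Fix $j$ and $r$ as in Fact \ref{F:limit}(1), and consider the $\Gamma$-structure
\begin{equation}\label{E:plus}
X^+=\{(x,v)\in X\oplus_\infty\ell^\infty(\Gamma,\M):v-\widehat\jmath(x)\in c_0(\Gamma,\M)\}.
\end{equation}
For finite $\Phi\subset\Gamma$, the pairs with $v=\widehat\jmath(x)$ outside $\Phi$ form a substructure isomorphic to $X\oplus_\infty\ell^\infty(\Phi,\M)$. These substructures have dense union, so $X^+$ is separable and nuclear. The equivariant embedding $x\mapsto(x,\widehat\jmath(x))$ is the composition of $j$ with the embedding $m\mapsto(r(m),\kappa(m))$ of $\M$ into $X^+$. Hence the limit of $X\to X^+\to X^{++}\to\cdots$ is, as a structure, an inductive limit of copies of $\M$.
\end{proof}

As in \cite{DM}, the obstruction to genericity is that a single action realizes only a separable set of orbit types. We separate types by the norms of averages along the orbit.

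\begin{proposition}\label{P:none}
Let $\Gamma$ be a countable cancellative monoid without finite factorization. In the unital cases, assume that $\Gamma$ is amenable. Then $\Act(\Gamma,\M)$ has no comeager conjugacy class.
\end{proposition}

\begin{proof}
Fix $u\in\Gamma$ with infinitely many factorizations $u=ts$. By cancellation, distinct factorizations have distinct $t$ and distinct $s$. Fix $x_0\in\M$ with $\dist(x_0,O)=1$. The open set $U_0=\{\rho:\dist(\rho_u(x_0),O)>1/2\}$ contains the trivial action. We show that the conjugacy class of any action $\rho^0$ meets $U_0$ in a meager set.

For a finite nonempty $B\subset\Gamma$ let
\[
m(\rho,x,B)=\dist\Big(\frac1{|B|}\sum_{s\in B}\rho_s(x),\,O\Big).
\]
This is continuous in $\rho$ and $1$-Lipschitz in $x$, and $m(\alpha^{-1}\rho\alpha,x,B)=m(\rho,\alpha(x),B)$. If $(y_k)$ is dense in $\M$, the class of $\rho^0$ is therefore covered by the closed sets
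\[
N_k=\{\rho:|m(\rho,x_0,B)-m(\rho^0,y_k,B)|\le1/16\text{ for all }B\}.
\]
Suppose, towards a contradiction, that $U_0\cap N_k$ contains a nonempty open set $U$. Pick $\rho\in U$. Choose a finite set $\Sigma\ni e,u$, a finite-dimensional substructure $E\ni x_0$, and $\eta>0$ such that $U$ contains every $\rho'$ with $\|(\rho'_\sigma-\rho_\sigma)|_E\|<6\eta$ for $\sigma\in\Sigma$. We can assume that $(1-\eta)/2>1/4+4\eta\|x_0\|$. Let $\tau$ be an invariant morphism for $\rho$, take $\chi$ and $\theta$ from Lemma \ref{L:cutoff}, and let $\Phi$ be the support of $\chi$. Fix $n>16|\Phi|\,\|x_0\|$.

The set $\Phi'=\{t:t\Sigma\cap\Phi\ne\emptyset\}$ is finite and contains $\Phi$. Each set $\Psi_t=\{w:tw\in\Phi'\}$ is finite by left cancellation, and each $w$ belongs to only finitely many $\Psi_t$ by right cancellation. So we can choose factorizations $u=t_is_i$, for $1\le i\le n$, with $t_1=e$ and with the sets $\Psi_{t_i}$ pairwise disjoint. Define $\theta':\M\to V_0$ by
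\[
\theta'(x)(w)=\tau(x)+\sum_{i=1}^n\big(\theta(x)(t_iw)-\tau(x)\big).
\]
The $i$-th term vanishes outside $\Psi_{t_i}$. Thus every coordinate of $\theta'$ is a morphism and $\theta'(x)(e)=x$, so $\theta'$ is an embedding. For $\sigma\in\Sigma$ we have
\[
(\sigma\theta'(x)-\theta'(\rho_\sigma x))(w)=\sum_{i=1}^n(\sigma\theta(x)-\theta(\rho_\sigma x))(t_iw).
\]
Again the $i$-th term vanishes outside $\Psi_{t_i}$, and hence $\|\sigma\theta'-\theta'\rho_\sigma\|\le2\eta$.

By Lemma \ref{L:realize} we can regard $V_0$ as an invariant substructure of some $(\M,\pi)$. Let $B=\{s_1,\dots,s_n\}$. The function $\theta(x_0)-\tau(x_0)$ has norm at most $2\|x_0\|$ and is supported on $\Phi$. For each $t$, at most $|\Phi|$ elements $s$ satisfy $ts\in\Phi$. Therefore
\[
m(\pi,\theta(x_0),B)\le2|\Phi|\,\|x_0\|/n<1/8 .
\]
On the other hand $s_i\in\Psi_{t_i}$, so $(s_i\theta'(x_0))(e)=\theta(x_0)(u)$ for every $i$. Evaluating at $e$ gives
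\[
m(\pi,\theta'(x_0),B)\ge\chi(u)\dist(\rho_u(x_0),O)>(1-\eta)/2 .
\]
Apply Lemma \ref{L:transfer} to $\theta$ and to $\theta'$, with $2\eta$ in place of $\eta$. We obtain two conjugates of $\pi$ in $U$ for which the values of $m(\cdot,x_0,B)$ differ by more than $(1-\eta)/2-1/8-4\eta\|x_0\|>1/8$. They cannot both belong to $N_k$.
\end{proof}

Since finitely generated free monoids have finite factorization, Theorem \ref{T:monoid} follows from Propositions \ref{P:Gdelta}, \ref{P:dense}, and \ref{P:none}.

\section{Universal operators}\label{S:operators}

We now take $\Gamma=\N$ and identify an action with the endomorphism that generates it. Let $\Omega\in\End(\M)$ be given by Proposition \ref{P:model}. Assertions (1) and (3) of Theorem \ref{T:operator} are special cases of Propositions \ref{P:Gdelta} and \ref{P:dense}.

\subsection{The generic operator is a facial quotient}

Call $S\in\End(X)$ \emph{split} if $X$ is, completely isometrically, an $\infty$-sum $K\oplus_\infty L$ of subspaces such that $S(K)=0$ and $S$ maps $L$ completely isometrically onto $X$.

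\begin{lemma}\label{L:split}
Let $T\in\End(X)$. Suppose that $X$ is the closure of an increasing union of invariant substructures $X_k$, on each of which $T$ is split. Then $T$ is a facial quotient.
\end{lemma}

\begin{proof}
Write $X_k=K_k\oplus_\infty L_k$ and fix $n$. The image of the unit ball of $M_n(X)$ under $T^{(n)}$ is dense in that ball, so $T^{(n)}$ is a quotient mapping. For $x\in M_n(X_k)$ we have $\dist(x,M_n(K_k))=\|T^{(n)}(x)\|$. Hence $J=\ker T$ is the closure of the increasing union of the $K_k$.

Let $x\in M_n(X_k)$ and $y_1,y_2,y_3\in M_n(K_k)$ have norm at most $1$, and let $y$ be the component of $x$ in $M_n(K_k)$. Then $\|x+y_i-y\|\le1$ for $i=1,2,3$. By density, the same holds up to any $\eps>0$, for a suitable $y\in M_n(J)$, whenever $x$ and the $y_i$ lie in the unit balls of $M_n(X)$ and $M_n(J)$ respectively. This is the restricted $3$-ball property, which characterizes $M$-ideals \cite[Theorem I.2.2]{HWW}.
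\end{proof}

For $\Gamma=\N$, the space $V$ consists of the sequences in $\M$ that converge to an element of $O$, and it carries the backward shift. The shift is split, with $K$ the space of sequences supported on $\{0\}$. By Proposition \ref{P:model} and Lemma \ref{L:split}, $\Omega$ is a stable nontrivial facial quotient.

\subsection{The generic operator: characterization}

The next proposition completes the proof of Theorem \ref{T:operator}(2).

\begin{proposition}\label{P:char}
Every stable nontrivial facial quotient $T:\M\to\M$ is conjugate to $\Omega$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:unique}, it suffices to show that $T$ is locally nilpotent and has property $(\mathrm E_0)$. Given $x$ and $\eps>0$, choose $n$ and $\lambda\in O$ with $\|T^nx-\lambda\|<\eps$. Since $T^n$ is a quotient mapping, there is $y$ with $\|y\|<\eps$ and $T^ny=T^nx-\lambda$. Then $x-y$ is nilpotent. So $T$ is locally nilpotent. We obtain $(\mathrm E_0)$ in three steps.

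\smallskip
\emph{Step 1. Let $E\subset F$ be nilpotent structures, $f:E\to(\M,T)$ an equivariant embedding, and $\eps>0$. There is an embedding $g:F\to\M$ with $\Delta(g)<\eps$ and $\|g|_E-f\|<\eps$.}

Let $S$ be the endomorphism of $F$, and choose $N$ with $S^N(F)\subset O$. The substructures $F_k=E+\{x\in F:S^kx\in O\}$ are invariant and increasing, and $F_0=E$, $F_N=F$, $S(F_{k+1})\subset F_k$. We show by induction on $k$ that for every $\eta>0$ there is an embedding $g:F_k\to\M$ with $\|Tg-gS\|<\eta$ and $\|g|_E-f\|<\eta$. For $k=0$ take $f$.

Given such a $g$ on $F_k$, choose an embedding $h:F_{k+1}\to\M$ with $\|h|_{F_k}-g\|<\eta$. The morphism $gS:F_{k+1}\to\M$ satisfies $\|(Th-gS)|_{F_k}\|<2\eta$. Proposition \ref{P:lift} gives an embedding $g':F_{k+1}\to\M$ with $Tg'=gS$ and $\|g'|_{F_k}-g\|<4\eta$. Then $\|Tg'-g'S\|=\|(g-g')S\|<4\eta$ and $\|g'|_E-f\|<5\eta$. This completes the induction.

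For $k=N$, telescoping gives $\|T^ng-gS^n\|\le N\eta$ when $n\le N$. For $n>N$ we have $T^ng-gS^n=T^{n-N}(T^Ng-gS^N)$, because $S^N(F)\subset O$. So $\Delta(g)\le N\eta$.

\smallskip
\emph{Step 2. Let $F$ be a nilpotent structure, $f:F\to(\M,T)$ an embedding, and $\eps>0$. There is an embedding $g:F\to\M$ with $\Delta(g)<\eps$ and $\|g-f\|<\Delta(f)+\eps$.}

We make the correction inside $(\M,\Omega)$ and transport it back by Step 1. Fix $\eta,\delta\in(0,1)$. There are a nilpotent substructure $H_0$ of $(\M,T)$ and a $\delta$-embedding $f_1:F\to H_0$ with $\|f_1-f\|<\eta$. Let $i:H_0\to(\M,\Omega)$ be an equivariant embedding. If $\delta$ was chosen small enough in terms of $F$ and $\eta$, there is an embedding $f_2:F\to(\M,\Omega)$ with $\|f_2-if_1\|<\eta$. Then $\Delta(f_2)\le\Delta(f)+4\eta$. Property (E) of $\Omega$ gives an equivariant embedding $h:F\to(\M,\Omega)$ with $\|h-if_1\|<\Delta(f)+6\eta$.

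The structure $H=i(H_0)+h(F)$ is nilpotent. Apply Step 1 to $i(H_0)\subset H$ and $i^{-1}$. We get an embedding $p:H\to(\M,T)$ such that $\Delta(p)<\eta$ and $pi$ is within $\eta$ of the inclusion of $H_0$. Then $g=ph$ satisfies $\Delta(g)<\eta$ and
\[
\|g-f\|\le\|h-if_1\|+\|pif_1-f_1\|+\|f_1-f\|<\Delta(f)+9\eta .
\]

\emph{Step 3.} Let $E\subset F$, $f$, and $\eps$ be as in Step 1, and put $\eta_n=2^{-n-2}\eps$. Step 1 gives an embedding $g_1$ with $\Delta(g_1)<\eta_1$ and $\|g_1|_E-f\|<\eta_1$. Step 2 gives, recursively, embeddings with $\Delta(g_{n+1})<\eta_{n+1}$ and $\|g_{n+1}-g_n\|<\eta_n+\eta_{n+1}$. Their limit is an equivariant embedding $g$ with $\|g|_E-f\|<\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:poulsen}]
Let $T$ be the endomorphism $a\mapsto a\circ\psi$ of $A(K)$. Then $\dist(T^na,O)$ is half the oscillation of $a$ on $\psi^n(K)$. By compactness, $T$ is stable if and only if $\bigcap_n\psi^n(K)$ is a single point. For $K=\PP$, the map $T$ is a nontrivial facial quotient if and only if $\psi$ is a homeomorphism onto a closed proper face \cite[\S6.3]{Lup}. Equivariant embeddings of function systems are dual to affine factor maps. The corollary is thus the dual form of Theorem \ref{T:operator}(1)--(3).
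\end{proof}

\subsection{Stability is necessary}

For $\vartheta\in\mathbb R$, let $R_\vartheta$ be the automorphism of $C(\mathbb T)$ induced by the rotation by $\vartheta$. The space $C(\mathbb T)$, with real or complex scalars as appropriate, is separable and nuclear in each of our categories. Fix a set $\Theta\subset(0,2\pi)$ of cardinality continuum such that $\Theta\cup\{2\pi\}$ is linearly independent over $\mathbb Q$. The first part of the next proposition is a variant of Jamison's argument \cite{Jam}.

\begin{proposition}\label{P:sharp}
An endomorphism $T$ of a separable structure contains an equivariant copy of $R_\vartheta$ for at most countably many $\vartheta\in\Theta$. Every automorphism of a separable nuclear structure embeds equivariantly into a nontrivial facial quotient $\M\to\M$.
\end{proposition}

\begin{proof}
If $T$ contains $R_\vartheta$, then the image $x_\vartheta$ of the function $\zeta\mapsto\operatorname{Re}\zeta$ satisfies $\|T^nx_\vartheta-x_\vartheta\|=|e^{in\vartheta}-1|$. For distinct $\vartheta,\vartheta'\in\Theta$, Kronecker's theorem gives $n$ with $|e^{in\vartheta}-1|<1/2$ and $|e^{in\vartheta'}-1|>3/2$. Since $\|T^n-\id\|\le2$, we get $\|x_\vartheta-x_{\vartheta'}\|>1/2$. The first assertion follows by separability.

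For the second, suppose that $S$ is split on a separable nuclear structure $X=K\oplus_\infty L$. The structure $X^+$ of \eqref{E:plus} is the $\infty$-sum of
\[
K^+=\{(x,v):x\in K,\ v(n)=0\text{ for }n\ge1\}\quad\text{and}\quad L^+=\{(x,v)\in X^+:x\in L,\ v(0)=0\}.
\]
Its endomorphism $(x,v)\mapsto(Sx,(v(n+1))_n)$ vanishes on $K^+\ne0$ and maps $L^+$ completely isometrically onto $X^+$. So it is split as well. An automorphism is split, with $K=0$. By Lemma \ref{L:split}, the endomorphism of $\M$ produced from it in Lemma \ref{L:realize} is a nontrivial facial quotient.
\end{proof}

The first assertion shows that no endomorphism of a separable structure contains all the $R_\vartheta$. By the second, each $R_\vartheta$ is contained in a nontrivial facial quotient $\M\to\M$, while each conjugacy class accounts for only countably many $\vartheta\in\Theta$. Hence there are continuum many conjugacy classes of nontrivial facial quotients. This finishes the proof of Theorem \ref{T:operator}.

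\end{document}
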